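# A local limit theorem and the Kang–Redner anomaly for coalescing random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the large-time density of particles of a prescribed mass $m$ in a system of coalescing simple random walks on $\mathbb Z^d$, $d\ge2$, uniformly from $m=1$ up to any fixed multiple of the typical mass. The exponential law of Sawyer and of Bramson and Griffeath is a weak limit, and so gives no information on individual masses. In the plane its local form is found to carry a factor of order $\log m$. For $1\ll m\ll t/\log t$ the density is asymptotic to $(\log m)(\log t)/(\pi t)^2$, which proves the small-mass anomaly predicted by Krishnamurthy, Rajesh and Zaboronski and identifies its constant. Below the critical dimension, the exact small-mass exponent of the distribution function is obtained.

*AMS subject classifications.* Primary 60K35; secondary 60F05, 82C22.

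*Key words and phrases.* Coalescing random walks, voter model, cluster–cluster aggregation, local limit theorem.

## 1. Introduction

Coalescing random walks whose masses add upon collision form the simplest spatial model of cluster–cluster aggregation. Let every site of $\mathbb Z^d$ initially hold a particle of mass one. Write $\rho_t$ for the density of particles at time $t$, and $P(m,t)$ for the density of those having mass $m$. By duality, $P(m,t)$ is also the probability that a given opinion in the voter model is held by exactly $m$ voters. The moments of this distribution were found asymptotically by Sawyer (1979). From them Bramson and Griffeath (1980) obtained the decay of $\rho_t$, and showed for $d\ge2$ that the mass of a typical particle, multiplied by $\rho_t$, has an exponential limit. The spatial structure of a typical voter cluster was later described by Bramson, Cox and Le Gall (2001), and the theorems of Sawyer and of Bramson and Griffeath were carried to other graphs by Hermon, Li, Yao and Zhang (2022).

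The exponential law suggests that $P(m,t)\sim\rho_t^2e^{-m\rho_t}$, as in Smoluchowski's theory, so that all small masses should be equally common. Kang and Redner (1984) observed in simulations that this fails in low dimensions, where small masses are depleted. For nearest neighbor walks on the line the effect can be read from the exact solution of Spouge (1988). No such solution is available in the plane. There Krishnamurthy, Rajesh and Zaboronski (2002) predicted, by a renormalization group calculation, that
$$
P(m,t)\sim \mathrm{const}\cdot\frac{\log m\,\log t}{t^2},\qquad 1\ll m\ll \frac{t}{\log t}. \tag{1.1}
$$
In dimension $d=2-\varepsilon$ they predicted that $P(m,t)$ has order $\rho_t^2(m\rho_t)^{e_{KR}/d}$, with $e_{KR}=\varepsilon+O(\varepsilon^2)$.

The closest rigorous work concerns occupied sites, without regard to their masses. Van den Berg and Kesten (2000) justified an effective rate equation for the density in high dimensions. Lukins, Tribe and Zaboronski (2018) adapted their method to find the logarithmic corrections to all planar correlation functions, and Yu (2025) treated heavy-tailed walks. By Lemma 3.3 below, the two-site correlation determines $P(1,t)$. However, neither (1.1) nor a local form of the exponential law appears to have been proved in any dimension $d\ge2$. This paper will show that
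$$
P(m,t)\sim a_m\,\frac{\rho_t}{t}\,e^{-m\rho_t}\qquad\text{uniformly for } 1\le m\le K/\rho_t,
$$
where $a_m$ converges if $d\ge3$ and $a_m\sim\pi^{-1}\log m$ if $d=2$. Both statements follow from this. It will also be shown that the first-order value $e_{KR}=\varepsilon$ is exact, in summed form, whenever the density decays like a power.

The starting point is the flux of mass through the level $m$, a quantity used for stationary aggregation by Connaughton, Rajesh and Zaboronski (2008). The forward and backward equations of the voter model give two expressions for this flux. Each yields a monotonicity property, and together these allow the weak limit to be differentiated. To pass from the flux to $P(m,t)$, the boundary of a voter cluster must be replaced by a multiple of its size. In time-integrated form such a replacement is due to Cox, Durrett and Perkins (2000). Here it is needed at a single time and on the rare event that the size is exactly $m$.

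## 2. Preliminary definitions and notation

Let $\kappa$ be a symmetric probability distribution on $\mathbb Z^d\setminus\{0\}$. For each ordered pair $(x,y)$, draw arrows from $x$ to $y$ at the times of an independent Poisson process of rate $\kappa(y-x)$. The walker $X^z$ starts at $z$ and follows the arrows. Set
$$
\eta_t(x)=\#\{z:X^z_t=x\},\qquad P(m,t)=\mathbb P(\eta_t(0)=m),\qquad \rho_t=\mathbb P(\eta_t(0)\ge1).
$$

Reading the arrows backward in time gives the voter model; see Liggett (1985), Chapter V. This is a process of disjoint finite sets $\xi^x_t$, with $\xi^x_0=\{x\}$, in which each site $y$ joins the set containing $y+e$ at rate $\kappa(e)$. We call $\xi^x$ the family of $x$ and denote its extinction time by $\zeta_x$. For each fixed $t$,
$$
(\xi^x_t)_{x\in\mathbb Z^d}\overset{d}{=}\bigl(\{z:X^z_t=x\}\bigr)_{x\in\mathbb Z^d}, \tag{2.1}
$$
and the two sides will be identified whenever only one time is involved.

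For finite $A$, the union $\xi^A_t=\bigcup_{x\in A}\xi^x_t$ is a Markov chain with generator
$$
LF(A)=\sum_{x\in A,\,y\notin A}\kappa(y-x)\bigl[F(A\cup\{y\})+F(A\setminus\{x\})-2F(A)\bigr].
$$
Its size is a martingale, which moves up by one and down by one, each at the rate
$$
b(A)=\sum_{x\in A,\,y\notin A}\kappa(y-x)\le|A|.
$$
Since the size is dominated by a Yule process, both Kolmogorov equations hold for bounded $F$.

**Assumption 2.1.** Except in Lemmas 3.1–3.3 and Theorem 4.3, it is assumed that $d\ge2$ and that $\kappa$ is uniform on the neighbors of the origin.

Under this assumption $b(A)\ge1$ for nonempty $A$. Let $\gamma_u$ be the probability that two neighboring walkers have not met by time $u$. Then $\gamma_u\sim\pi/\log u$ if $d=2$. If $d\ge3$, then $\gamma_u$ decreases to the escape probability $\gamma_\infty>0$ of simple random walk.

**Theorem 2.2.** *As $t\to\infty$, $\rho_t\sim1/(t\gamma_t)$, and for each $y\ge0$,*
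$$
\mathbb P\bigl(\rho_t\eta_t(0)>y\mid\eta_t(0)\ge1\bigr)\to e^{-y}.
$$

*Proof.* See Bramson and Griffeath (1980). $\square$

The letters $C$ and $c$ denote positive constants, which may depend on $d$ and on parameters that are being held fixed. The transition function of one walker satisfies the standard bounds
$$
p_u(z)\le C(1+u+|z|^2)^{-d/2},\qquad p_u(z)\ge cu^{-d/2}\quad\text{if } u\ge1,\ |z|_\infty\le2\sqrt u. \tag{2.2}
$$
Two walkers at displacement $z$ meet by time $u$ with probability at most $\int_0^{2u}p_{2v}(z)\,dv\big/\int_0^up_{2v}(0)\,dv$. For $|z|\ge r\ge1$ and $u\ge2$ this is at most
$$
C\,\frac{\log(2+u/r^2)}{\log u}\quad(d=2),\qquad Cr^{2-d}\quad(d\ge3). \tag{2.3}
$$

## 3. Some auxiliary lemmata

The longer proofs of this section are placed in the appendices. The first lemma is the negative correlation inequality of Arratia (1981), in the two forms that will be required.

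**Lemma 3.1.** (i) *Let $A,A'$ be disjoint finite sets, and let $f,\tilde f$ be nondecreasing functions of at most linear growth. Then $\operatorname{Cov}\bigl(f(|\xi^A_u|),\tilde f(|\xi^{A'}_v|)\bigr)\le0$ for all $u,v$. Moreover,*
$$
1-|A|\rho_t\le\mathbb P(\xi^A_t=\varnothing)\le e^{-|A|\rho_t}. \tag{3.1}
$$

(ii) *Let $(\Gamma_v)_{v\le t}$ be a nonrandom, piecewise constant path of finite sets. Start walkers from all sites outside $\Gamma_0$, and remove each walker that meets $\Gamma$. Let $H$ be the event that none is removed, and $E_y$ the event that $y$ is empty at time $t$. Then for finite $A$,*
$$
\mathbb P\Bigl(H\cap\bigcap_{y\in A}E_y\Bigr)\le\mathbb P(H)\prod_{y\in A}\mathbb P(E_y).
$$

*Proof.* A voter model with opinions $-1,0,1$, in which some sites may be frozen, is monotone and changes one site at a time. By the theorem of Harris (1977) it preserves positive correlations, also jointly at several times; see Liggett (1985), Section II.2. Resetting some sites to a fixed opinion preserves them as well.

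For (i), start with opinion $1$ on $A$, $-1$ on $A'$ and $0$ elsewhere. Then $|\xi^A_u|$ is an increasing function of the configuration and $|\xi^{A'}_v|$ a decreasing one. The upper bound in (3.1) follows by induction on $|A|$, and the lower bound is a union bound.

For (ii), the walk from any space–time point has a destination, which is either removal or a site at time $t$. Given disjoint sets $U,V$ of destinations, label the point $1$, $-1$ or $0$ according as its destination is in $U$, in $V$ or in neither. Read backward from time $t$, the labels form a voter model of the above kind. Hence the events that no walker has its destination in $U$, and that none has it in $V$, are negatively correlated. The claim follows by adding one destination at a time. $\square$

Let $O^e_t=\{\xi^0_t\ne\varnothing,\ \xi^e_t\ne\varnothing\}$.

**Lemma 3.2.** *If $F$ is bounded and translation invariant, and $F(\varnothing)=0$, then*
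$$
\frac d{dt}\mathbb EF(\xi^0_t)=\mathbb E\,LF(\xi^0_t)=\sum_e\kappa(e)\,\mathbb E\bigl[F(\xi^0_t\cup\xi^e_t)-F(\xi^0_t)-F(\xi^e_t);\,O^e_t\bigr].
$$

*Proof.* The first equality is the forward equation. The second is the backward equation at the state $\{0\}$, together with $\mathbb EF(\xi^e_t)=\mathbb EF(\xi^0_t)$. The bracket vanishes off $O^e_t$. $\square$

Define the flux
$$
J(m,t)=\mathbb E\bigl[b(\xi^0_t);\,|\xi^0_t|=m\bigr].
$$
For $F(A)=|A|\wedge m$ one has $LF(A)=-b(A)1\{|A|=m\}$. Writing $\psi(x,y)=x\wedge1+y\wedge1-(x+y)\wedge1$, Lemma 3.2 gives
$$
J(m,t)=-\frac d{dt}\mathbb E[\eta_t(0)\wedge m]=m\sum_e\kappa(e)\,\mathbb E\,\psi\Bigl(\frac{\eta_t(0)}m,\frac{\eta_t(e)}m\Bigr). \tag{3.2}
$$
The function $\psi$ is nondecreasing in each variable, and $0\le\psi(x,y)\le x\wedge y\wedge1$.

**Lemma 3.3.** *The following hold.*

(i) *$P(1,t)=J(1,t)=-\rho_t'=\sum_e\kappa(e)\mathbb P(O^e_t)$, and this is nonincreasing in $t$.*

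(ii) *$J(m,t)/m$ is nonincreasing in $m$.*

(iii) *$\sum_{k=1}^mJ(k,t)$ is nonincreasing in $t$.*

(iv) *If $m\rho_S\le1/2$, then $\sum_{k=1}^mP(k,t)\le2S\,P(1,t)$.*

*Proof.* Parts (i) and (ii) are read from (3.2), since $b(\{0\})=1$ and the events $O^e_t$ decrease in $t$.

For (iii), let $\mathcal C_t=\{z:X^z_t=X^0_t\}$. By (2.1) and translation invariance,
$$
J(k,t)=\sum_{x,e}\kappa(e)\,\mathbb P\bigl(X^x_t=0,\ X^{x+e}_t\ne0,\ \eta_t(0)=k\bigr)=\sum_e\kappa(e)\,\mathbb P\bigl(e\notin\mathcal C_t,\ |\mathcal C_t|=k\bigr).
$$
The claim follows because $\mathcal C_t$ increases with $t$.

For (iv), a set of at most $m$ sites dies within time $S$ with probability at least $1/2$, by (3.1). The sum is therefore at most $2(\rho_t-\rho_{t+S})$, and (i) applies. $\square$

Under Assumption 2.1, part (iv) and Theorem 2.2 give, for all $m$ and $t$,
$$
\sum_{k=1}^mP(k,t)\le Cm\log(2m)\,P(1,t). \tag{3.3}
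$$

**Lemma 3.4.** *As $t\to\infty$, uniformly in $m\ge1$,*
$$
\frac{J(m,t)}m=\frac{\rho_t}t\bigl(e^{-m\rho_t}+o(1)\bigr).
$$

*Proof.* If differentiable convex functions converge pointwise to a differentiable limit, their derivatives converge. Applied to $v\mapsto\rho_{vt}/\rho_t$, which tends to $1/v$, this gives $P(1,t)\sim\rho_t/t$.

Next fix $x>0$. By Theorem 2.2, for each $v>0$,
$$
U_t(v):=\rho_t\sum_{1\le k\le x/\rho_t}\mathbb E[\eta_{vt}(0)\wedge k]\ \longrightarrow\ \int_0^x(1-e^{-y/v})\,dy.
$$
The function $U_t$ is convex by (3.2) and Lemma 3.3(iii). Differentiation at $v=1$ yields
$$
t\rho_t\sum_{1\le k\le x/\rho_t}J(k,t)\ \longrightarrow\ \int_0^xye^{-y}\,dy. \tag{3.4}
$$
For $y>0$ put $f_t(y)=(t/\rho_t)J(k,t)/k$, where $k=\lceil y/\rho_t\rceil$. By Lemma 3.3(ii), $f_t$ is nonincreasing and $0\le f_t\le1+o(1)$. The left side of (3.4) equals $\int_0^xyf_t(y)\,dy+o(1)$. Since $x$ is arbitrary, monotonicity forces $f_t(y)\to e^{-y}$ for every $y>0$. The limit is continuous and runs from $1$ to $0$, so the convergence is uniform. $\square$

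The next two lemmata compare $b(\xi^0_t)$ with $|\xi^0_t|$ when the latter equals a large integer $m$. Set
$$
\ell=\log m,\qquad s=m^{2/d}\ell^{-12},\qquad S=m^{2/d}\ell^{1/2},
$$
and define
$$
D(A)=\sum_{x,y\in A}p_{2s}(x-y),\qquad \beta(A)=\mathbb E\,b(\xi^A_s).
$$
The smoothed self-intersection functional $D(A)$ measures how crowded $A$ is on the scale $\sqrt s$.

**Lemma 3.5.** *Fix $\delta\in(0,1/10)$. For all large $m$ and all finite $A$, the following hold.*

(i) *$\gamma_s(|A|-D(A))\le\beta(A)\le\gamma_s|A|$.*

(ii) *If $m/2\le|A|\le2m$, then $\beta(A)\ge cm\ell^{-7}$ and*
$$
\mathbb P\bigl(|b(\xi^A_s)-\beta(A)|>\delta\beta(A)\bigr)\le e^{-c\ell^2}.
$$

(iii) *If $\bigl||A|-m\bigr|>\delta m$, then $\mathbb P(|\xi^A_s|=m)\le2\exp\{-c\ell^2(|A|\vee m)/m\}$.*

*Proof.* See Appendix A. $\square$

**Lemma 3.6.** *Fix $\delta\in(0,1/10)$. For all large $m$ and all $t\ge2(s+S)$,*
$$
\mathbb E\bigl[b(\xi^0_t);\ |\xi^0_t|=m,\ |\xi^0_{t-s}|\le2m,\ D(\xi^0_{t-s})\ge3\delta m\bigr]\le Cm\ell^{-8}P(1,t/2).
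$$

*Proof.* See Appendix B. $\square$

For bounded masses a different argument is needed. Let
$$
F_m(A)=\int_0^\infty\mathbb P(|\xi^A_u|=m)\,du
$$
be the expected time spent at size $m$. Since $\xi^A$ dies out, the forward equation for $|A|\wedge m$ gives
$$
\int_0^\infty\mathbb E\bigl[b(\xi^A_u);\,|\xi^A_u|=m\bigr]\,du=|A|\wedge m. \tag{3.5}
$$
Hence $F_m\le m$, and $F_m(A)\ge1$ when $|A|\ge m$.

**Lemma 3.7.** *For each $m\ge1$ there is a constant $a_m\in[1,m]$ such that*
$$
\lim_{k\to\infty}\ \sup_{|A|\ge k}|F_m(A)-a_m|=0.
$$

*Proof.* See Appendix C. $\square$

## 4. Asymptotics of the mass distribution

### 4.1. The local limit theorem

**Theorem 4.1.** *Let Assumption 2.1 hold, and let $a_m$ be as in Lemma 3.7. For every $K<\infty$, as $t\to\infty$,*
$$
P(m,t)=(1+o(1))\,a_m\,\frac{\rho_t}t\,e^{-m\rho_t}\qquad\text{uniformly for }1\le m\le K/\rho_t.
$$
*Furthermore $a_1=1$, and as $m\to\infty$,*
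$$
a_m\sim\frac{\log m}\pi\quad(d=2),\qquad a_m\to\frac1{\gamma_\infty}\quad(d\ge3).
$$

*Proof.* First let $m$ be fixed. Conditioning on the first jump shows that $LF_m(A)=-1\{|A|=m\}$. By Lemma 3.2,
$$
P(m,t)=\sum_e\kappa(e)\,\mathbb E\bigl[F_m(\xi^0_t)+F_m(\xi^e_t)-F_m(\xi^0_t\cup\xi^e_t);\,O^e_t\bigr]. \tag{4.1}
$$
For fixed $k$, (3.2), the bound $\psi(x,y)\le x\wedge y\wedge1$ and Lemma 3.4 give
$$
\sum_e\kappa(e)\,\mathbb P\bigl(O^e_t,\ |\xi^0_t|\wedge|\xi^e_t|\le k\bigr)\le2\Bigl(J(1,t)-\frac{J(2k,t)}{2k}\Bigr)=o(P(1,t)).
$$
Thus, given $O^e_t$, the sizes of both families tend to infinity in probability. By Lemma 3.7 the bounded bracket in (4.1) then tends to $a_m$, and so
$$
P(m,t)\sim a_mP(1,t)\sim a_m\rho_t/t. \tag{4.2}
$$

Now fix $\delta\in(0,1/10)$ and let $m$ be large, with $m\le K/\rho_t$. For large $t$ we then have $t\ge2(s+S)$ and $P(1,t/2)\le C\rho_t/t$. Write $A=\xi^0_{t-s}$, and divide the event $\{|\xi^0_t|=m\}$ into three parts.

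Let $M_1$ be the part on which $\bigl||A|-m\bigr|>\delta m$ or $|b(\xi^0_t)-\beta(A)|>\delta\beta(A)$. By (3.3), $P(k,t-s)\le Ck^2\rho_t/t$ for all $k\ge1$. The Markov property and Lemma 3.5(ii), (iii) therefore give
$$
\mathbb P(M_1)\le Cm^3e^{-c\ell^2}\rho_t/t.
$$

Let $M_2$ be the part outside $M_1$ on which $D(A)\ge3\delta m$. There $b(\xi^0_t)\ge cm\ell^{-7}$, by Lemma 3.5(ii). Lemma 3.6 gives
$$
\mathbb E[b(\xi^0_t);M_2]\le Cm\ell^{-8}\rho_t/t,\qquad \mathbb P(M_2)\le C\ell^{-1}\rho_t/t.
$$

On the remaining part, Lemma 3.5(i) shows that $|b(\xi^0_t)-\gamma_sm|\le5\delta\gamma_sm$. Adding the three contributions to $\mathbb E[b(\xi^0_t)-\gamma_sm;\,|\xi^0_t|=m]$ and dividing by $m$, we obtain
$$
\Bigl|\frac{J(m,t)}m-\gamma_sP(m,t)\Bigr|\le5\delta\,\gamma_sP(m,t)+\frac C\ell\,\frac{\rho_t}t.
$$
By Lemma 3.4, there are $m_0$ and $t_0$ such that for $t\ge t_0$ and $m_0\le m\le K/\rho_t$,
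$$
\Bigl|\frac{\gamma_sP(m,t)}{(\rho_t/t)e^{-m\rho_t}}-1\Bigr|\le12\delta. \tag{4.3}
$$

Letting $t\to\infty$ in (4.3) with $m$ fixed, (4.2) shows that $|\gamma_sa_m-1|\le12\delta$ for $m\ge m_0$. Since $\delta$ is arbitrary, $a_m\sim1/\gamma_s$. This is the stated behavior of $a_m$, because $\log s\sim\log m$ when $d=2$. The uniform asymptotics follow from (4.3) for $m\ge m_0$ and from (4.2) for $m<m_0$. $\square$

**Corollary 4.2.** *Let $m,t\to\infty$ with $m\rho_t$ bounded. Then*
$$
P(m,t)\sim\frac{\log m\,\log t}{\pi^2t^2}\exp\Bigl(-\frac{m\log t}{\pi t}\Bigr)\quad(d=2),
$$
$$
P(m,t)\sim\frac1{(\gamma_\infty t)^2}\exp\Bigl(-\frac m{\gamma_\infty t}\Bigr)\quad(d\ge3).
$$
*In particular, (1.1) holds with the constant $\pi^{-2}$. Moreover, for every $d\ge2$,*
$$
\lim_{t\to\infty}\sum_{m\ge1}\bigl|\mathbb P(\eta_t(0)=m\mid\eta_t(0)\ge1)-\rho_te^{-m\rho_t}\bigr|=0.
$$

*Proof.* The first two formulae combine Theorems 2.2 and 4.1. For the last, $a_m/t\sim\rho_t$ uniformly for $\varepsilon\le m\rho_t\le K$, so this range contributes $o(1)$ to the sum. Outside this range, each of the two sequences has total mass tending to $1-e^{-\varepsilon}+e^{-K}$. Let $\varepsilon\to0$ and $K\to\infty$. $\square$

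### 4.2. Below the critical dimension

If $\rho_t\asymp t^{-\nu/2}$ with $\nu<2$, then $\nu$ plays the part of the dimension. For example, walks on $\mathbb Z$ with $\kappa(x)$ proportional to $|x|^{-1-\alpha}$, $1<\alpha<2$, have $\nu=2/\alpha$; cf. Mountford, Ravishankar and Valle (2019).

**Theorem 4.3.** *Let $\kappa$ be any symmetric kernel such that $\rho_t\asymp t^{-\nu/2}$ for $t\ge1$, where $0<\nu\le2$. Then, uniformly for $t\ge1$ and $1\le m\le1/\rho_t$,*
$$
\sum_{k=1}^mP(k,t)\asymp\rho_t\,(m\rho_t)^{2/\nu}.
$$

*Proof.* Write $q=2/\nu$ and $W(m)=\sum_{k=1}^mP(k,t)$. The claim is that $W(m)\asymp m^q\rho_t/t$. By Lemma 3.3(i), for $\Lambda>1$,
$$
\frac{\rho_t-\rho_{\Lambda t}}{(\Lambda-1)t}\le P(1,t)\le\frac{2\rho_{t/2}}t.
$$
Taking $\Lambda$ large shows that $P(1,t)\asymp\rho_t/t$. Lemma 3.3(iv), with $S=Cm^q$, now gives $W(m)\le Cm^q\rho_t/t$ for all $m\ge1$.

For the lower bound let $u=\varepsilon m^q$, where $\varepsilon$ is small enough that $u\le t$. If $u\ge1$, the Markov property and (3.1) give
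$$
c\varepsilon m^q\frac{\rho_t}t\le uP(1,2t)\le\rho_t-\rho_{t+u}\le W(m)+\sum_{i\ge0}W(2^{i+1}m)\,e^{-2^im\rho_u}.
$$
Since $m\rho_u\ge c\varepsilon^{-1/q}$, the last sum is at most
$$
Cm^q\frac{\rho_t}t\sum_{i\ge0}2^{iq}\exp(-c2^i\varepsilon^{-1/q}).
$$
These constants do not depend on $\varepsilon$, and the series is $o(\varepsilon)$. A small fixed $\varepsilon$ thus gives the lower bound. If $u<1$ for this $\varepsilon$, then $m$ is bounded and $W(m)\ge P(1,t)$ suffices. $\square$

Theorem 4.3 is the summed form of $P(m,t)\asymp\rho_t^2(m\rho_t)^{(2-\nu)/\nu}$, which corresponds to $e_{KR}=2-\nu$ with no correction of higher order. The bound for individual masses in this setting is not proved here. Nor does Theorem 4.1 cover masses much larger than $1/\rho_t$, or give the constants $a_m$, $m\ge2$, in closed form.

## Appendix A: Proof of Lemma 3.5

(i) Let $V(z)=\#\{y\in A:y+z\notin A\}$. Let $Z$ be a rate two walk with initial law $\kappa$, absorbed at the origin. By (2.1) and translation invariance,
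$$
\beta(A)=\sum_{x,e}\kappa(e)\,\mathbb P(X^x_s\in A,\ X^{x+e}_s\notin A)=\mathbb EV(Z_s).
$$
The upper bound follows from $V(0)=0$ and $V\le|A|$. For the lower bound, write
$$
V(z)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}|\widehat{1_A}(\theta)|^2\,(1-\cos\theta\cdot z)\,d\theta.
$$
Put $\lambda=1-\sum_e\kappa(e)\cos\theta\cdot e$ and $g(u)=\mathbb E[1-\cos\theta\cdot Z_u]$. For $u\le s$,
$$
g'(u)=2\lambda\,\mathbb E[\cos\theta\cdot Z_u;\,Z_u\ne0]=2\lambda(\gamma_u-g(u))\ge2\lambda(\gamma_s-g(u)).
$$
Hence $g(s)\ge\gamma_s(1-e^{-2\lambda s})$. Integration in $\theta$ gives $\beta(A)\ge\gamma_s(|A|-D(A))$.

(ii) Let $r=\lfloor\sqrt s\rfloor$ and $Q_r=[-r,r]^d\cap\mathbb Z^d$. The function $V$ is subadditive. Averaging $V(z)\le V(w)+V(z-w)$ over $w\in Q_r$ and using (2.2), we find
$$
\max_{Q_r}V\le Cr^{-d}\sum_{w\in Q_{2r}}V(w)\le C\sum_wp_{2s}(w)V(w)=C(|A|-D(A)).
$$
Since $\sum_z(|A|-V(z))=|A|^2$, some $z$ with $|z|\le Cm^{1/d}$ has $V(z)\ge|A|/2$. This $z$ is a sum of at most $C\ell^6$ elements of $Q_r$. Therefore $|A|-D(A)\ge cm\ell^{-6}$. As $\gamma_s\ge c/\ell$, part (i) gives $\beta(A)\ge cm\ell^{-7}$.

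Let $R=\lceil\ell\sqrt s\rceil$, so that $R^d\le Cm\ell^{-10}$. Define
$$
\tilde\xi=\Bigl\{x:X^x_s\in A,\ \sup_{u\le s}|X^x_u-x|_\infty\le R\Bigr\}\subset\xi^A_s.
$$
By translation invariance,
$$
\mathbb E|\xi^A_s\setminus\tilde\xi|=|A|\,\mathbb P\Bigl(\sup_{u\le s}|X^0_u|_\infty>R\Bigr)\le Cme^{-c\ell^2}.
$$
Changing one site changes $b$ by at most one. It is thus enough to prove concentration for $b(\tilde\xi)=\sum_xY_x$, where
$$
Y_x=\sum_e\kappa(e)1\{x\in\tilde\xi,\ x+e\notin\tilde\xi\}\in[0,1].
$$
The variable $Y_x$ depends only on the arrows issuing from sites within distance $R+1$ of $x$. Partition $\mathbb Z^d$ into cubes of side $3R$, and sort these by parity into $2^d$ classes. Within a class the sums over cubes are independent and lie in $[0,(3R)^d]$, so their total variance is at most $CR^d\beta(A)$. By Bernstein's inequality, a class deviates from its mean by more than $2^{-d-1}\delta\beta(A)$ with probability at most
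$$
2\exp(-c\beta(A)/R^d)\le2e^{-c\ell^3}.
$$
This proves (ii).

(iii) Put $M=|A|\vee m$, so that $\bigl||A|-m\bigr|\ge\delta M/2$. Stop the martingale $|\xi^A_u|$ when it has first moved by at least $\delta M/2$. Its jumps have size one, and its predictable variation at time $s$ is at most $4Ms$. The martingale Bernstein inequality of Freedman (1975) bounds the probability of stopping by time $s$ by $2e^{-cM/s}$. Since $m/s\ge\ell^2$, the claim follows. $\square$

## Appendix B: Proof of Lemma 3.6

Let $\mathcal D=\{B:|B|\le3m,\ D(B)\ge\delta m\}$. It is first shown that the chain is unlikely to lie in $\mathcal D$ at time $S$, whatever its initial state.

**Lemma B.1.** *Fix $N$. For all large $m$ and all finite $A$,*
$$
\mathbb P(\xi^A_S\in\mathcal D)\le\min\{\ell^{-N},\ 2e^{-c|A|/m}\}.
$$

*Proof.* Choose $S'$ with $\rho_{S'}=1/(6m)$. By Theorem 2.2, $S\le S'$ for large $m$. Both halves of (3.1) give
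$$
\tfrac12\mathbb P(|\xi^A_S|\le3m)\le\mathbb P(\xi^A_{2S'}=\varnothing)\le e^{-c|A|/m}.
$$
This proves the second bound, and also the first when $|A|\ge m\ell^{1/4}$.

Suppose that $|A|\le m\ell^{1/4}$, and fix an even $k\ge8(N+1)$. Let $v(x)=\sum_{y\in\xi^A_S}p_s(x-y)$. Then $\sum v=|\xi^A_S|$ and $\sum v^2=D(\xi^A_S)$. By Hölder's inequality,
$$
\sum_xv(x)^{k+1}\ge(\delta/3)^km\qquad\text{on }\{\xi^A_S\in\mathcal D\}. \tag{B.1}
$$
Let $Z_0,\dots,Z_k$ be independent with law $p_s$. By (2.1) and translation invariance,
$$
\mathbb E\sum_xv(x)^{k+1}=\sum_{y\in A}\mathbb P\bigl(y+X^{Z_i}_S-X^{Z_0}_S\in A\text{ for }1\le i\le k\bigr). \tag{B.2}
$$
Construct these coalescing walks from independent walks $Y^i$ started at $Z_i$, letting the lower index survive at each collision.

If at least $k/2$ of the indices $1,\dots,k$ survive until time $S$, the event in (B.2) requires $y+Y^i_S-Y^0_S\in A$ for each of them. Conditioning on $Y^0$ and summing over sets of indices bounds this contribution by
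$$
2^k(C|A|S^{-d/2})^{k/2}\le C\ell^{-k/8}.
$$

Otherwise there are at least $k/2$ coalescences. Let $r=\sqrt s\,\ell^{-k}$, and let $\tau_{ij}$ be the first meeting time of $Y^i$ and $Y^j$. Consider the event that two of the $Y$'s are within distance $r$ at time zero, or that at some time $\tau_{ij}\le S$ a pair other than $\{i,j\}$ is within distance $r$. Such a pair contains an index $a\notin\{i,j\}$. Conditioning on everything except $Z_a$, we see that the event has probability at most $Cr^ds^{-d/2}\le C\ell^{-2k}$.

Off this event, the surviving walks are $r$-separated at time zero and after each coalescence. From any $r$-separated state, (2.3) shows that a further coalescence occurs within time $S$ with probability at most $\ell^{-1/2}$, for large $m$. By the strong Markov property, the probability of at least $k/2$ coalescences is at most $\ell^{-k/4}+C\ell^{-2k}$.

Thus (B.2) is at most $Cm\ell^{1/4-k/8}$. The lemma follows from (B.1) and Markov's inequality. $\square$

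*Proof of Lemma 3.6.* Choose smooth functions $\chi,\vartheta$ with values in $[0,1]$ as follows. The function $\chi$ equals $1$ on $[0,2]$ and $0$ on $[5/2,\infty)$. The function $\vartheta$ is nondecreasing, and equals $0$ on $[0,2\delta]$ and $1$ on $[3\delta,\infty)$. Define
$$
\Theta(A)=\chi(|A|/m)\,\vartheta(D(A)/m),\qquad \varphi(A)=\mathbb E\bigl[|\xi^A_s|\wedge m\bigr].
$$
The Kolmogorov equations give $-L\varphi(A)=\mathbb E[b(\xi^A_s);\,|\xi^A_s|=m]$. With $u=t-s$, the quantity to be estimated is therefore at most $\mathbb E[(-\Theta L\varphi)(\xi^0_u)]$.

A jump of the chain changes $|A|$ by one and $D$ by at most two, and hence $\Theta$ by at most $C/m$. It changes $\varphi$ by at most $\mathbb E|\xi^y_s|=1$. For large $m$, $\Theta$ vanishes at each $A\notin\mathcal D$ and at every state reached from such an $A$ in one jump.

Let $w=p_{2s}*1_A$, and let $\Delta$ be the generator of one walker. A direct calculation gives
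$$
LD(A)=2\sum_{x\in A,\,y\notin A}\kappa(y-x)\bigl(w(y)-w(x)+p_{2s}(0)\bigr)=2\langle1_A,\Delta w\rangle+2p_{2s}(0)\,b(A).
$$
The first term equals $2\langle p_s*1_A,\Delta(p_s*1_A)\rangle$, which is nonpositive. Thus $LD\le Cms^{-d/2}=C\ell^{6d}$ on $\mathcal D$. Since the size has no drift and $\chi\vartheta'\ge0$, Taylor's formula gives
$$
L\Theta\le Cm^{-1}\ell^{6d}\,1_{\mathcal D}.
$$

Let $F=\Theta\varphi$, so that $0\le F\le m1_{\mathcal D}$. The total jump rate on $\mathcal D$ is at most $6m$, so the cross term in the product rule for $LF$ is at most $C1_{\mathcal D}$. It follows that
$$
-\Theta L\varphi\le-LF+C\ell^{6d}\,1_{\mathcal D}. \tag{B.3}
$$

To the first term we apply Lemma 3.2. Since $O^e_u\subset O^e_{u-S}$, the Markov property at time $u-S$, Lemma B.1 and Lemma 3.3(i) give
$$
-\mathbb E\,LF(\xi^0_u)\le\sum_e\kappa(e)\,\mathbb E\bigl[F(\xi^0_u)+F(\xi^e_u);\,O^e_{u-S}\bigr]\le2m\ell^{-N}P(1,u-S).
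$$
For the second term, Lemma B.1 and (3.3) give
$$
\begin{aligned}
\mathbb P(\xi^0_u\in\mathcal D)&\le\ell^{-N}\sum_{1\le k\le m\ell^2}P(k,u-S)+2\sum_{k>m\ell^2}P(k,u-S)\,e^{-ck/m}\\
&\le Cm\ell^{3-N}P(1,u-S).
\end{aligned}
$$
Take $N=6d+11$ and insert these bounds in (B.3). Since $u-S\ge t/2$, the lemma follows. $\square$

## Appendix C: Proof of Lemma 3.7

Throughout this appendix $m$ is fixed. For a translation invariant function $g$ with $0\le g(B)\le m1\{|B|=m\}$, define
$$
Gg(A)=\int_0^\infty\mathbb Eg(\xi^A_u)\,du,\qquad \Phi_g(k)=\int_0^\infty ke^{-k\rho_u}\,\mathbb Eg(\xi^0_u)\,du.
$$
By Lemma 3.3, $J(m,u)\le-m\rho'_u$, and so
$$
\int_0^\infty ke^{-k\rho_u}J(m,u)\,du\le m. \tag{C.1}
$$
In view of (3.5) and (C.1), both $Gg$ and $\Phi_g$ are at most $m^2$.

**Lemma C.1.** *As $k\to\infty$, $Gg(A)\le\Phi_g(k)+o(1)$, uniformly over sets with $|A|=k$.*

*Proof.* Fix $\varepsilon\in(0,1)$, and define $u_1<u_2$ by $k\rho_{u_1}=1/\varepsilon$ and $k\rho_{u_2}=\varepsilon$. Both times have order $k\log k$ if $d=2$, and order $k$ if $d\ge3$. Fix $S_m$ with $m\rho_{S_m}\le1/2$. For fixed $\delta\in(0,\varepsilon/2)$ and large $k$, Theorem 2.2 gives
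$$
\mathbb P(|\xi^0_u|>\delta k)\ge(1-2\delta/\varepsilon)\rho_u,\qquad u\ge u_1. \tag{C.2}
$$

*Times outside $[u_1,u_2]$.* By (3.1), the chain is alive at time $u_2$ with probability at most $\varepsilon$. It reaches size $m$ before time $u_1$ with probability at most
$$
2\,\mathbb P(\xi^A_{u_1+S_m}=\varnothing)\le2e^{-1/\varepsilon}+o(1).
$$
By the strong Markov property, these times contribute at most $m^2(\varepsilon+2e^{-1/\varepsilon})+o(1)$ to $Gg(A)$.

*Times at which two families are alive.* For distinct $x,y\in A$ and $u,v\in[u_1,4u_2]$, put
$$
R_{xy}(u,v)=\rho_u\rho_v-\mathbb P(\zeta_x>u,\ \zeta_y>v).
$$
This is nonnegative by Lemma 3.1(i). We claim that, uniformly in $u,v$ and $A$,
$$
\sum_{x\ne y}R_{xy}(u,v)\to0. \tag{C.3}
$$
Let $h_{xy}$ be the probability that walkers from $x$ and $y$ meet by time $4u_2$. By the martingale property, (2.1) and reversibility, $\mathbb E[|\xi^x_u||\xi^y_v|]$ is the probability that these walkers have not met by time $u\wedge v$. Hence $\operatorname{Cov}(|\xi^x_u|,|\xi^y_v|)\ge-h_{xy}$.

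We now use the covariance comparison of Newman (1980). Let $f(n)=(n/(\delta k))\wedge1$. Both $f(n)$ and $n/(\delta k)-f(n)$ are nondecreasing, so Lemma 3.1(i) gives
$$
\operatorname{Cov}\bigl(f(|\xi^x_u|),f(|\xi^y_v|)\bigr)\ge-(\delta k)^{-2}h_{xy}.
$$
Since $1\{n>\delta k\}\le f(n)\le1\{n>0\}$, it follows from (C.2) that
$$
\sum_{x\ne y}R_{xy}(u,v)\le4\delta\varepsilon^{-3}+(\delta k)^{-2}\sum_{x\ne y}h_{xy}.
$$
Only $o(k^2)$ pairs are within distance $(k/\log k)^{1/d}$ of each other. For the remaining pairs $h_{xy}\to0$ uniformly, by (2.3). As $\delta$ is arbitrary, (C.3) follows.

Let $\tau$ be the first time at or after $u_1$ at which $\xi^A$ has size $m$ and contains at least two families. On $\{\tau\le u_2\}$, with conditional probability at least $1/2$, two extinction times fall in $(\tau,\tau+S_m]$. Fix $n$. For large $k$, this interval lies in one of the intervals
$$
I_i=\bigl(u_1+iu_2/n,\ u_1+(i+2)u_2/n\bigr],\qquad 0\le i\le n.
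$$
If $I_i=(u,v]$, then $\rho_u-\rho_v\le(v-u)P(1,u_1)\le C/(nk)$, and
$$
\mathbb P(\zeta_x,\zeta_y\in I_i)\le(\rho_u-\rho_v)^2+R_{xy}(u,v)+R_{xy}(v,u).
$$
Summation over $i$, $x$ and $y$ gives $\mathbb P(\tau\le u_2)\le C/n+o(1)$, with $C$ independent of $n$. Thus $\mathbb P(\tau\le u_2)\to0$. By the strong Markov property, the times in $[u_1,u_2]$ at which two families are alive contribute $o(1)$ to $Gg(A)$.

*Times at which one family is alive.* Fix $u\in[u_1,u_2]$ and $x\in A$, and use (2.1). For $|B|=m$, let $\Gamma_v=\{X^z_v:z\in B\}$. Then $\xi^x_u=B$ exactly when $\Gamma_u=\{x\}$ and no walker from outside $B$ meets $\Gamma$. The path $\Gamma$ is determined by the arrows issuing from it. Given $\Gamma$, the other walkers therefore evolve as an independent coalescing system until they meet it. Lemma 3.1(ii) gives
$$
\mathbb P\bigl(\xi^x_u=B,\ \xi^{A\setminus\{x\}}_u=\varnothing\mid\Gamma\bigr)\le\mathbb P(\xi^x_u=B\mid\Gamma)\exp\Bigl(-\sum_{y\in A\setminus\{x\}}\rho^\Gamma(y)\Bigr), \tag{C.4}
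$$
where $\rho^\Gamma(y)$ is the probability that $y$ is occupied at time $u$ in the system with removal on $\Gamma$.

In an independent system without removal, started from all sites, let $h_\Gamma(y)$ be the expected number of walkers that end at $y$ after meeting $\Gamma$. By reversibility, this is the probability that a walk run backward from $(y,u)$ meets $\Gamma$. Markov's inequality and (C.2) give
$$
\rho^\Gamma(y)\ge(1-2\delta/\varepsilon)\rho_u-h_\Gamma(y)/(\delta k).
$$
Consequently, for large $k$, the exponential in (C.4) is at most $\exp(-k\rho_u+4\delta\varepsilon^{-2})$ whenever
$$
\sum_{y\in A}h_\Gamma(y)\le\delta^2k. \tag{C.5}
$$

It remains to show that (C.5) rarely fails. For a single path $\omega$ and a time interval $I$, let
$$
\mathcal K(\omega,I)=\mathbb E\,\#\{\omega_v-Y_v:v\in I\},
$$
where the expectation is over a rate one walk $Y$. This is the sum, over all translates of $Y$, of the probability of meeting $\omega$ during $I$. It is monotone and subadditive in $I$, and depends only on the increments of $\omega$ in $I$. For $\theta\in(0,1)$, the Markov property of the backward walk and (2.2) give
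$$
\sum_{y\in A}h_\omega(y)\le\mathcal K(\omega,[u-\theta u,u])+Ck(\theta u)^{-d/2}\,\mathcal K(\omega,[0,u]). \tag{C.6}
$$

Take $1/\theta$ to be an integer, and divide $[0,u]$ into $\theta^{-1}\lceil\sqrt u\rceil$ blocks of common length $T\asymp\sqrt u$. When $\omega$ is a random walk, the values of $\mathcal K$ on these blocks are independent and identically distributed. Their mean is the expected range of a rate two walk, namely
$$
1+2\int_0^T\gamma_v\,dv\le5T\gamma_u
$$
for large $u$. Each value is at most $1+T$ plus the number of jumps of $\omega$ in the block, so its $j$th moment is at most $C_jT^j$. Since $\gamma_u\ge c/\log u$, Chebyshev's inequality with a high moment shows that
$$
\mathcal K(\omega,[u-\theta u,u])\le6\theta u\gamma_u,\qquad \mathcal K(\omega,[0,u])\le6u\gamma_u, \tag{C.7}
$$
outside an event of probability at most $k^{-3}$.

Now $u\gamma_u\sim1/\rho_u\le k/\varepsilon$ and $ku^{-d/2}\to0$. Hence, for a small fixed $\theta$ and large $k$, (C.7) makes the right side of (C.6) at most $\delta^2k/m$. So (C.5) holds if all $m$ walkers from $B$ satisfy (C.7). Condition (C.7) is translation invariant, and thus the expected number of walkers that end at $x$ and violate it is at most $k^{-3}$. Multiplying (C.4) by $g(B)$, taking expectations and summing over $B$, we arrive at
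$$
\mathbb E\bigl[g(\xi^x_u);\ \xi^{A\setminus\{x\}}_u=\varnothing\bigr]\le e^{4\delta\varepsilon^{-2}}e^{-k\rho_u}\,\mathbb Eg(\xi^0_u)+mk^{-3}.
$$
Sum over $x\in A$ and integrate over $[u_1,u_2]$. The result is at most $e^{4\delta\varepsilon^{-2}}\Phi_g(k)+o(1)$.

The lemma follows on adding the three contributions and letting $k\to\infty$, then $\delta\to0$, and then $\varepsilon\to0$. $\square$

*Proof of Lemma 3.7.* Let $g_1(B)=1\{|B|=m\}$ and $g_2=(b-1)g_1$. Then $F_m=Gg_1$, and Lemma C.1 applies to both functions. For $|A|=k\ge m$, (3.5) and (C.1) state that
$$
Gg_1(A)+Gg_2(A)=m\ge\Phi_{g_1}(k)+\Phi_{g_2}(k).
$$
The upper bound for $Gg_2$ is therefore a lower bound for $Gg_1$, and so
$$
\varepsilon_k:=\sup_{|A|=k}|F_m(A)-\Phi_{g_1}(k)|\to0.
$$

Finally, let $|A|\ge k>m$. The size moves by unit steps and eventually vanishes, so it passes through $k$ before it first equals $m$. The strong Markov property at that passage gives $|F_m(A)-\Phi_{g_1}(k)|\le\varepsilon_k$. The oscillation of $F_m$ over $\{|A|\ge k\}$ thus tends to zero, and the limit $a_m$ exists. It lies in $[1,m]$ by (3.5). $\square$
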